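\documentclass[letterpaper,11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RE}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pack}{pack}

\begin{document}

\title{Nearly Optimal Constants for Volume-Sensitive\\ Polytope Approximation in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic problem in convex geometry is to approximate a convex body $K$ in $\RE^d$, within Hausdorff distance $\eps$, by a polytope with few facets. Arya and Mount proved that $c_d(\Delta_d(K)/\eps)^{(d-1)/2}$ facets suffice when $K$ has width at least $\eps$. Here $\Delta_d(K)$ is the diameter of the ball whose volume equals that of $K$, and $c_d$ is an unspecified function of the dimension.

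We show that the best value of $c_d$ is $2^{\Theta(d)}$, and that this growth comes only from very thin bodies. If the width exceeds $\eps$ by a suitable polynomial in $d$, the best constant is exponentially small. Up to a polynomial factor, it equals the maximum density of a sphere packing in $\RE^{d-1}$. We prove that the same constant is optimal in every normed space, symmetric or not, provided that volume is given the Holmes--Thompson normalization.

The proof reduces approximation to a packing problem for an indefinite quadratic form. We compare this problem with ordinary sphere packing by two entropy inequalities, one of which introduces the volume.
\end{abstract}

\section{Introduction}

How many halfspaces are needed to describe a convex body to a given accuracy? Let $K$ be a convex body in $\RE^d$, where $d\ge2$, and let $B_2^d$ be the Euclidean unit ball. A polytope $P$ is an \emph{outer $\eps$-approximation} of $K$ if $K\subseteq P\subseteq K\oplus\eps B_2^d$, where $\oplus$ is Minkowski addition. For a fixed smooth body, the least number of facets is known asymptotically as $\eps\to0$ (see Gruber~\cite{Gru93}). Our concern is with \emph{uniform} bounds, which require no smoothness. The classical one, due to Dudley~\cite{Dud74}, is a constant times $(\diam(K)/\eps)^{(d-1)/2}$. Bronshteyn and Ivanov~\cite{BrI76} proved its counterpart for vertices.

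The diameter overstates the size of a skinny body, and better bounds for such bodies were found by Arya, da Fonseca, and Mount~\cite{AFM12} and by Bonnet~\cite{Bon18}. Arya and Mount~\cite{ArM23} then replaced the diameter by the \emph{volume diameter}
\[
 \Delta_d(K)=2\vrad(K),\qquad\text{where}\quad \vrad(K)=\left(\frac{\vol(K)}{\vol(B_2^d)}\right)^{1/d}.
\]
They showed that a body of width at least $\eps$ in every direction has an outer $\eps$-approximation with at most
\begin{equation}\label{eq:AM}
 c_d\left(\frac{\Delta_d(K)}{\eps}\right)^{\frac{d-1}{2}}
\end{equation}
facets. The exponent is optimal. They treat $d$ as fixed and do not estimate $c_d$.

This paper is about the best value of $c_d$. The question matters in high dimensions, where even a body close to the cross-polytope has $\diam(K)/\Delta_d(K)=\Theta(\sqrt d)$. Constants of the form $2^{O(d)}$ are known for the diameter bound, by Reisner, Sch\"utt, and Werner~\cite{RSW01}. They are also known when the error is measured relative to $K$ itself, by Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR20}, following Barvinok~\cite{Bar14} (see also~\cite{AFM24}). These results are not volume-sensitive, and we know of no such estimate for~\eqref{eq:AM}.

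Let $\delta_n$ be the maximum density of a packing of congruent balls in $\RE^n$. For large $n$,
\[
 \Omega(n^22^{-n})\ \le\ \delta_n\ \le\ 2^{-0.599n},
\]
by Klartag~\cite{Kla25} and by Kabatiansky and Levenshtein~\cite{KaL78}. (See~\cite{Zub26} for recent progress on the upper bound.) Throughout the paper, asymptotic notation hides only absolute constants.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\eps>0$ and $\omega\ge1$, and let $K$ be a convex body in $\RE^d$ of width at least $\omega\eps$ in every direction. Then $K$ has an outer $\eps$-approximation with at most
\[
 d^{C}\,e^{Cd/\omega^{1/12}}\;\delta_{d-1}\left(\frac{\Delta_d(K)}{\eps}\right)^{\frac{d-1}{2}}
\]
facets.
\end{theorem}

Taking $\omega=1$ gives~\eqref{eq:AM} with $c_d=2^{O(d)}$. For $\omega\ge d^{12}$, the constant is $d^{O(1)}\delta_{d-1}$. Even a large absolute constant $\omega$ brings it below $2^{-0.59d}$ for large $d$.

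The theorem does not depend on measuring the error in the Euclidean norm. Call a convex body $D$ a \emph{gauge} if the origin is in its interior. It need not be symmetric. Let $D^\circ$ be its polar, and define
\[
 \Delta_D(K)=2\vrad(K)\vrad(D^\circ).
\]
This is the volume diameter for the Holmes--Thompson volume of the space with unit ball $D$. It equals $\Delta_d(K)$ when $D=B_2^d$. A body has width at least $w$ in every direction exactly when $wB_2^d\subseteq K-K$, so the next result contains Theorem~\ref{thm:main}. Its first part has no width hypothesis.

\begin{theorem}\label{thm:gauge}
There is an absolute constant $C$ with the following property. Let $K$ be a convex body and $D$ a gauge in $\RE^d$, let $\eps>0$, and let $N_D(K,\eps)$ be the least number of facets of a polytope $P$ with $K\subseteq P\subseteq K\oplus\eps D$.
\begin{enumerate}
\item[$(i)$] For every $0<\eta\le1$,
\[
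 N_D(K,\eps)\le d^{C}e^{C\eta d}\;\delta_{d-1}\left(\frac{\Delta_D(K\oplus3\eta^{-10}\eps D)}{\eps}\right)^{\frac{d-1}{2}}.
\]
\item[$(ii)$] If $\omega\ge1$ and $\omega\eps D\subseteq K-K$, then
\[
 N_D(K,\eps)\le d^{C}e^{Cd/\omega^{1/12}}\;\delta_{d-1}\left(\frac{\Delta_D(K)}{\eps}\right)^{\frac{d-1}{2}}.
\]
\end{enumerate}
Both bounds also hold for the least number of vertices.
\end{theorem}

For example, the choice $D=K$ gives a bound for the setting of~\cite{NNR20} that decreases with the Mahler volume $\vol(K)\vol(K^\circ)$.

The packing density is necessary, and it is necessary for each gauge separately. Let $c(D,\omega)$ be the supremum of $N_D(K,\eps)/(\Delta_D(K)/\eps)^{(d-1)/2}$ over all $K$ and $\eps$ with $\omega\eps D\subseteq K-K$. The best constant in~\eqref{eq:AM} is $c(B_2^d,1)$.

\begin{theorem}\label{thm:lower}
For every gauge $D$ in $\RE^d$ and every $\omega\ge1$:
\begin{enumerate}
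\item[$(i)$] $c(D,\omega)\ge\delta_{d-1}/(5d^4)$, and the same holds when vertices are counted;
\item[$(ii)$] $c(B_2^d,\omega)\ge(1+2/\omega)^{(d-1)/4}\,\delta_{d-1}/(2d)$;
\item[$(iii)$] $c(B_2^d,1)\ge(2\pi/e-o(1))^{d/4}$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Thus the best constant in~\eqref{eq:AM} is $2^{\Theta(d)}$, while
\[
 d^{-O(1)}\,\delta_{d-1}\ \le\ c(D,\omega)\ \le\ d^{O(1)}\,\delta_{d-1}
 \qquad\text{for all $D$ and all $\omega\ge d^{12}$.}
\]
Part $(ii)$ shows that a width condition of this kind cannot be avoided. In the Euclidean case, a polynomial factor requires $\omega=\Omega(d/\log d)$, and $c(B_2^d,\omega)=2^{o(d)}\delta_{d-1}$ holds if and only if $\omega\to\infty$ with $d$.

The usual example for the tightness of~\eqref{eq:AM} is the ball. Approximating $B_2^d$ amounts to covering the sphere by caps of angular radius $\arccos(1/(1+\eps))$. For $\eps\le1/d$ this yields the constant $2^{-d}$, up to polynomial factors~\cite{BoW03}. Hence, for small $\eps$, the ball is the hardest body of its volume up to a factor $2^{o(d)}$ if and only if $\delta_n=2^{-n+o(n)}$.

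Section~\ref{s:overview} outlines the argument, and Section~\ref{s:prelim} collects the tools. Section~\ref{s:monotone} proves the central packing bound, which Section~\ref{s:contact} transfers to the boundary of a convex body. Theorems~\ref{thm:main} and~\ref{thm:gauge} are proved in Section~\ref{s:upper}, and Theorem~\ref{thm:lower} in Section~\ref{s:lower}.

\section{Overview of Techniques}\label{s:overview}

The proof in~\cite{ArM23} covers a boundary by shrunken Macbeath regions. Shrinking by a constant factor changes volumes by $2^{\Theta(d)}$, which we cannot afford. We work instead with pairs $(x,u)$, where $x$ is a boundary point and $u$ is an outer normal at $x$. The problem turns out to be governed by the largest family of such pairs satisfying
\[
 \inner{x-x'}{u-u'}\ge2\eps.
\]
When this inequality fails, at least one of the two points is within $\eps$ of the supporting hyperplane at the other. This yields a fractional cover of the boundary by caps, which we round by random sampling. The plan of combining a measure, a fine net, and Rogers' method of sampling and repairing is that of~\cite{NNR20}.

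To count the pairs, we project them to $\RE^{d-1}\times\RE^{d-1}$. The form $\inner{x}{u}$ is then indefinite, with $d-1$ positive directions. Discarding the negative directions gives a Euclidean packing. In essence, this is the map $(x,u)\mapsto x+u$ of Dudley and of Bronshteyn and Ivanov. Used directly, it does not give a bound in terms of the volume with the right constant.

We therefore proceed in two steps. First, we bound the entropy of any distribution on the pairs by the covariance of $x$ and $u$. Second, we write the uniform distribution as a mixture of distributions of small covariance, and bound the entropy lost by half the logarithm of a product of volumes. The idea of trading entropy against covariance through linear tilts of a measure comes from Eldan's stochastic localization~\cite{Eld20}. Our mixture is an entropic optimal transport coupling (see, e.g.,~\cite{BWO}). We prove what we need about both.

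\section{Preliminaries}\label{s:prelim}

We write $n=d-1$ and $\beta=e^2(n+2)$ throughout. The support function of $K$ is $h_K(u)=\max_{x\in K}\inner{x}{u}$. The volume radius $\vrad$ of a body is always taken in the dimension of that body. The volumes $\kappa_m=\vol(B_2^m)$ satisfy
\begin{equation}\label{eq:kappa}
 2/d\le\kappa_d/\kappa_n\le2\qquad\text{and}\qquad\kappa_n\le(2\pi e/n)^{n/2}.
\end{equation}

\subsection{Volumes and Coverings}

\begin{lemma}\label{lem:vol}
Let $K$ be a convex body.
\begin{enumerate}
\item[$(i)$] For $\sigma>0$, we have $\vrad(K\oplus\sigma(K-K))\le e^{2\sqrt\sigma}\vrad(K)$.
\item[$(ii)$] Suppose that $K\subseteq\RE^d$ contains a segment of length $2a$ parallel to $v$. Then its orthogonal projection $K|v^\perp$ has volume at most $d\vol(K)/(2a)$, and $\vrad(K|v^\perp)^n\le d\vrad(K)^d/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For convex bodies $X,Y,Z$, the convolution of the indicator functions of $X\oplus Y$ and $-(Y\oplus Z)$ is at least $\vol(Y)$ on $X-Z$. Integration gives Ruzsa's triangle inequality,
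\[
 \vol(X-Z)\vol(Y)\le\vol(X\oplus Y)\vol(Y\oplus Z).
\]
Take $X=(1+\sigma)K$, $Z=\sigma K$, and $Y=\sqrt{\sigma(1+\sigma)}\,K$. The ratio of volume radii in $(i)$ is then at most $(\sqrt{1+\sigma}+\sqrt\sigma)^2\le e^{2\sqrt\sigma}$.

For $(ii)$, the Steiner symmetral of $K$ in direction $v$ contains two cones of height $a$ with common base $K|v^\perp$. This gives the first bound, and~\eqref{eq:kappa} gives the second.
\end{proof}

The next statement is Pisier's theorem on regular $M$-ellipsoids, with regularity exponent $1$. It is needed only for non-Euclidean gauges.

\begin{lemma}[Pisier {\cite[Chapter 7]{Pis89}}]\label{lem:pisier}
There is an absolute constant $c_0$ such that every origin-symmetric convex body in $\RE^n$ has an invertible linear image $S$ with the following property. For $0<\eta\le1$ and $X\in\{S,S^\circ\}$, at most $e^{c_0\eta n}$ translates of $\eta^{-1}B_2^n$ are needed to cover $X$, and at most $e^{c_0\eta n}$ translates of $\eta^{-1}X$ are needed to cover $B_2^n$.
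\end{lemma}

\subsection{Sphere Packings}

A set is \emph{$a$-separated} if its points are at mutual Euclidean distance at least $a$. Recall that $\delta_n$ is the supremum of the densities of periodic packings~\cite{Rog64}.

\begin{lemma}\label{lem:packing}
\begin{enumerate}
\item[$(i)$] Every convex body $G\subseteq\RE^n$ contains an $a$-separated set of size at least $\delta_n(2\vrad(G)/a)^n$.
\item[$(ii)$] A $1$-separated subset of $rB_2^n$, where $r\ge0$, has size at most $\delta_n(2r+2)^n$. In particular, $\delta_n\ge2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic packing of density $\delta$ by balls of diameter $a$ has $\delta(2/a)^n/\kappa_n$ centers per unit volume. Translating it at random and letting $\delta\to\delta_n$ proves $(i)$.

For $(ii)$, let $X$ be a $1$-separated set of maximum size in the torus $\RE^n/(4r+4)\mathbb Z^n$. It defines a periodic packing. By averaging, some closed ball of radius $r+1$ contains at most $\delta_n(2r+2)^n$ points of $X$. Delete these points, and insert a copy of the given set in the concentric ball of radius $r$. The result is $1$-separated, so it is no larger than $X$.
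\end{proof}

\subsection{Entropy}

We write $\Ent$ for Shannon entropy and $\ent$ for differential entropy, with natural logarithms. Comparison with the geometric distribution shows that a nonnegative integer random variable of mean at most $n+1$ has entropy at most $\ln(e(n+2))=\ln\beta-1$.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}
\item[$(i)$] If $Z$ takes values in a finite $1$-separated subset of $\RE^n$ and $\EE\|Z\|\le\sigma$, where $\sigma>0$, then $\Ent(Z)\le\ln(\beta\delta_n)+n\ln(2\sigma+2)$.
\item[$(ii)$] Let $C_1,C_2\subseteq\RE^n$ be convex bodies containing the origin. Suppose that $Y$ has a density and $Y\in\rho_1C_1\oplus\rho_2C_2$, where $\rho_1,\rho_2\ge0$ are random variables of mean at most $1$. Then $\ent(Y)\le\ln(\beta^2\vol(C_1\oplus C_2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, put $k=\lceil n\|Z\|/\sigma\rceil$, so that $\EE k\le n+1$. By Lemma~\ref{lem:packing}$(ii)$ and Jensen's inequality,
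\[
 \Ent(Z\mid k)\le\ln\delta_n+n\,\EE\ln(2k\sigma/n+2)\le\ln\delta_n+n\ln(2\sigma+2)+1.
\]
Now add $\Ent(k)$. For $(ii)$, put $k_j=\lceil n\rho_j\rceil$. By the Brunn--Minkowski inequality, the function $(a_1,a_2)\mapsto\ln\vol(a_1C_1\oplus a_2C_2)$ is concave. It is also increasing, and so
\[
 \ent(Y\mid k_1,k_2)\le\EE\ln\vol\left(\tfrac{k_1}{n}C_1\oplus\tfrac{k_2}{n}C_2\right)\le\ln\vol(C_1\oplus C_2)+1.
\]
Now add $\Ent(k_1)+\Ent(k_2)$.
\end{proof}

Stam's inequality~\cite{Sta59,DCT91} states that a random vector $Y\in\RE^n$ with smooth density $e^{-\psi}$ satisfies $2\ent(Y)\ge n\ln(2\pi e)-n\ln(\EE\|\nabla\psi(Y)\|^2/n)$. Suppose that $\nabla^2\psi$ lies between two positive multiples of the identity. Integration by parts gives $\EE[\nabla\psi\nabla\psi^{\top}]=\EE\nabla^2\psi$. Applying the inequality in coordinates where this matrix is the identity yields
\begin{equation}\label{eq:stam}
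 2\ent(Y)\ge n\ln(2\pi e)-\ln\det\EE\nabla^2\psi(Y).
\end{equation}

\section{Bounding the Sizes of Monotone Sets}\label{s:monotone}

For $t>0$, call a family of pairs $(x_i,p_i)\in\RE^n\times\RE^n$, $1\le i\le M$, \emph{$t$-monotone} if $\inner{x_i-x_j}{p_i-p_j}\ge t$ for all $i\ne j$. Given a probability vector $\mu$, with means $\bar x=\sum\mu_ix_i$ and $\bar p=\sum\mu_ip_i$, define its \emph{covariance} to be
\[
 T(\mu)=\frac12\sum_{i,j}\mu_i\mu_j\inner{x_i-x_j}{p_i-p_j}
 =\sum_i\mu_i\inner{x_i}{p_i}-\inner{\bar x}{\bar p}
 =\sum_i\mu_i\inner{x_i-\bar x}{p_i}.
\]
When $x_i=p_i$ for all $i$, this is the variance of a distribution on a Euclidean packing. Our first lemma shows that the bound of Lemma~\ref{lem:entropy}$(i)$ survives almost unchanged in general.

\begin{lemma}\label{lem:cov}
Every probability vector $\mu$ on a $t$-monotone family satisfies
\[
 \Ent(\mu)\le\ln(\beta\delta_n)+n\ln\left(2\sqrt{T(\mu)/t}+4\right).
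\]
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Put $b=2(\beta\delta_n)^{1/n}\ge1$ and $y(\mu)=e^{\Ent(\mu)/n}/b$. We must show that
\[
 \Phi(\mu)=T(\mu)-\max(y(\mu)-2,0)^2
\]
is nonnegative. Suppose not, and let $\mu$ minimize $\Phi$. Since $T\ge0$, we have $y=y(\mu)>2$. Discard the indices of weight zero. At least two indices remain, since $\Ent(\mu)>0$. Translate the pairs so that $\bar x=\bar p=0$.

Let $Q_{ij}=\frac12(\inner{x_i}{p_j}+\inner{x_j}{p_i})$. By the spectral theorem, $Q_{ij}=\sum_k\lambda_k\xi_k(i)\xi_k(j)$, where the $\xi_k$ form an orthonormal basis of $L^2(\mu)$ and $\lambda_1\ge\lambda_2\ge\cdots$. The associated quadratic form is
\begin{equation}\label{eq:form}
 \sum_{i,j}\mu_i\mu_jQ_{ij}\xi(i)\xi(j)=\Big\langle\sum_i\mu_i\xi(i)x_i,\ \sum_i\mu_i\xi(i)p_i\Big\rangle.
\end{equation}
It vanishes on a subspace of codimension at most $n$, so at most $n$ eigenvalues are positive. We may therefore regard $z_i=(\sqrt{\lambda_k}\,\xi_k(i))_{k:\lambda_k>0}$ as a point of $\RE^n$. For $i\ne j$,
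\[
 \|z_i-z_j\|^2\ge Q_{ii}+Q_{jj}-2Q_{ij}=\inner{x_i-x_j}{p_i-p_j}\ge1.
\]
In particular $\lambda_1>0$. Also $\sum_i\mu_i\|z_i\|^2\le n\lambda_1$. Lemma~\ref{lem:entropy}$(i)$ gives $y\le\sqrt{n\lambda_1}+1$, that is,
\begin{equation}\label{eq:lambda}
 n\lambda_1\ge(y-1)^2.
\end{equation}

Since $\sum_j\mu_jQ_{ij}=0$, the eigenvector $\xi_1$ is orthogonal to the constants. Thus $\mu_i^\tau=\mu_i(1+\tau\xi_1(i))$ is a probability vector for small $|\tau|$. By~\eqref{eq:form}, $T(\mu^\tau)$ is an affine function of $\tau$ minus $\lambda_1\tau^2$. At $\tau=0$, the second derivative of the entropy is $-\sum_i\mu_i\xi_1(i)^2=-1$, which implies $y''\ge-y/n$. Using~\eqref{eq:lambda}, we obtain
\[
 \Phi''=-2\lambda_1-2(y')^2-2(y-2)y''\le\frac2n\left(y(y-2)-(y-1)^2\right)=-\frac2n.
\]
This contradicts the minimality of $\mu$.
\end{proof}

The covariance of the uniform distribution cannot be bounded in terms of volume. The next lemma reduces the covariance to any prescribed level, at a cost in entropy that does depend only on volumes.

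\begin{lemma}\label{lem:local}
Let $A$ be a convex body and $G$ a gauge in $\RE^n$, and let $(x_i,p_i)\in A\times G$ for $1\le i\le M$. For any $s>0$ and $0<\eta\le1$, there is a random probability vector $\mu$ such that $\EE\,T(\mu)\le s$ and
\[
 \ln M-\EE\,\Ent(\mu)\le3\ln\beta+(2c_0+2)\eta n+\frac n2\ln\frac{\vrad(A\oplus s\eta^{-8}G^\circ)\vrad(G)}{s}.
\]
\end{lemma}

\begin{proof}
The statement is unchanged if we translate $A$ and the $x_i$. It is also unchanged if we apply an invertible linear map to $G$ and the $p_i$, and its inverse transpose to $A$ and the $x_i$. So assume that $0\in A$ and that $S=G-G$ is in the position of Lemma~\ref{lem:pisier}. Put $\sigma=\eta^3$. The ball $\sigma B_2^n$ is covered by $e^{c_0\eta n}$ translates of $\eta^2S$, and Lemma~\ref{lem:vol}$(i)$ gives
\begin{equation}\label{eq:G}
 \vol(G\oplus\sigma B_2^n)\le e^{(c_0+2)\eta n}\vol(G).
\end{equation}
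Two applications of Lemma~\ref{lem:pisier} cover $G\subseteq S$ by $e^{2c_0\eta n}$ translates of $\eta^{-2}S^\circ\subseteq\eta^{-2}G^\circ$. Hence
\begin{equation}\label{eq:A}
 \vol(A\oplus s\sigma^{-2}G)\le e^{2c_0\eta n}\vol(A\oplus s\eta^{-8}G^\circ).
\end{equation}

We now construct $\mu$. Let $\|u\|_G=\min\{r\ge0:u\in rG\}$, and let $U$ have density $e^{-\|u\|_G}/(n!\vol(G))$. Then $\EE\|U\|_G=n$ and
\begin{equation}\label{eq:U}
 \ent(U)=n+\ln(n!\vol(G))\ge\ln(n^n\vol(G)).
\end{equation}
Let $V$ be an independent centered Gaussian vector with covariance matrix $n\sigma^2I$, and let $W=U+V$. For reals $\theta_1,\dots,\theta_M$, define
\[
 \Lambda(w)=\ln\sum_ie^{\theta_i+\inner{x_i}{w}/s},\qquad
 \mu_i(w)=e^{\theta_i+\inner{x_i}{w}/s-\Lambda(w)}.
\]
Choose $\theta$ to minimize $\EE\Lambda(W)$ subject to $\sum\theta_i=0$. A minimizer exists because $\EE\Lambda(W)\ge\max_i(\theta_i+\inner{x_i}{\EE W}/s)$. At the minimizer the partial derivatives $\EE\mu_i(W)$ are equal, so each is $1/M$. Our random vector is $\mu(W)$.

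To bound the covariance, put $\bar x(w)=\sum_i\mu_i(w)x_i\in A$. Then $\nabla\Lambda=\bar x/s$ and $\nabla\mu_i=\mu_i\cdot(x_i-\bar x)/s$, so
\[
 T(\mu(w))=s\sum_i\inner{\nabla\mu_i(w)}{p_i}.
\]
For $\tau>0$ we have $\|u\|_G\le\|u-\tau p_i\|_G+\tau$. The density of $U+\tau p_i$ is therefore at most $e^\tau$ times that of $U$, and $\EE\mu_i(W+\tau p_i)\le e^\tau\EE\mu_i(W)$. Differentiating at $\tau=0$ gives $\EE\inner{\nabla\mu_i(W)}{p_i}\le1/M$. Thus $\EE\,T(\mu(W))\le s$.

To bound the entropy, let $J$ be a random index whose conditional law given $(U,V)$ is $\mu(W)$. Then $J$ is uniform. Computing the mutual information of $J$ and $W$ in two ways, we find
\begin{equation}\label{eq:info}
 \ln M-\EE\,\Ent(\mu(W))=\ent(W)-\ent(W\mid J)\le\ent(W)-\ent(W\mid J,U).
\end{equation}
Given $J=i$ and $U=u$, the density of $W$ is proportional to $\mu_i(w)e^{-\|w-u\|^2/(2n\sigma^2)}$. Its negative logarithm has Hessian
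\[
 \Psi(w)=\frac{I}{n\sigma^2}+\nabla^2\Lambda(w),
\]
where $\nabla^2\Lambda$ is bounded and positive semidefinite. By~\eqref{eq:stam} and the concavity of $\ln\det$,
\begin{equation}\label{eq:jensen}
 n\ln(2\pi e)-2\ent(W\mid J,U)\le\EE\ln\det\EE[\Psi(W)\mid J,U]\le\EE\ln\det\EE[\Psi(W)\mid U].
\end{equation}

The matrix $\EE[\Psi(W)\mid U=u]$ is the Jacobian of the map
\[
 F(u)=\frac{u}{n\sigma^2}+\EE\nabla\Lambda(u+V).
\]
This map is the gradient of a smooth, strongly convex function, and so it is a diffeomorphism. By change of variables, the right side of~\eqref{eq:jensen} equals $\ent(F(U))-\ent(U)$. Put $\rho_1=\|U\|_G/n$ and $\rho_2=\|V\|/(n\sigma)$, both of mean at most $1$. We have $W\in\rho_1nG\oplus\rho_2n\sigma B_2^n$ and $F(U)\in s^{-1}A\oplus\rho_1\sigma^{-2}G$. By Lemma~\ref{lem:entropy}$(ii)$,
\[
 \ent(W)\le\ln\big(\beta^2n^n\vol(G\oplus\sigma B_2^n)\big),\qquad
 \ent(F(U))\le\ln\big(\beta^2s^{-n}\vol(A\oplus s\sigma^{-2}G)\big).
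\]
Together with~\eqref{eq:U}, \eqref{eq:info}, and~\eqref{eq:jensen}, these give
\begin{align*}
 2\big(\ln M-\EE\,\Ent(\mu(W))\big)
 &\le2\ent(W)-n\ln(2\pi e)+\ent(F(U))-\ent(U)\\
 &\le\ln\left[\beta^6\Big(\frac{n}{2\pi e}\Big)^{n}\,\frac{\vol(G\oplus\sigma B_2^n)^2}{\vol(G)}\cdot\frac{\vol(A\oplus s\sigma^{-2}G)}{s^n}\right].
\end{align*}
By~\eqref{eq:kappa}, $(n/(2\pi e))^n\le\kappa_n^{-2}$. Substituting~\eqref{eq:G} and~\eqref{eq:A} completes the proof.
\end{proof}

The two lemmas combine into a volume bound. Let $c_1=2c_0+4$.

\begin{lemma}\label{lem:flat}
Let $A$ be a convex body and $G$ a gauge in $\RE^n$, and let $0<\eta\le1$. A $t$-monotone family in $A\times G$ has size at most
\[
 \beta^4e^{c_1\eta n}\,\delta_n\left(\frac{4\vrad(A\oplus t\eta^{-10}G^\circ)\vrad(G)}{t}\right)^{n/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} with $s=t/\eta^2$. The bound in Lemma~\ref{lem:cov} is concave and increasing in $T$, so
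\[
 \EE\,\Ent(\mu)\le\ln(\beta\delta_n)+n\ln\big(2\sqrt{s/t}+4\big)\le\ln(\beta\delta_n)+\frac n2\ln\frac{4s}{t}+2\eta n.
\]
Add this to the bound on $\ln M-\EE\,\Ent(\mu)$.
\end{proof}

\section{Contact Pairs and Random Covers}\label{s:contact}

Fix a gauge $D$ in $\RE^d$. A \emph{contact pair} of a convex body $L$ is a pair $a=(x_a,u_a)$ with $x_a\in L$, $h_D(u_a)=1$, and $\inner{x_a}{u_a}=h_L(u_a)$. Note that $u_a\in\partial D^\circ$. The contact pairs form a compact set $\Gamma(L)$. Define the \emph{gap}
\[
 g(a,b)=h_L(u_b)-\inner{x_a}{u_b}\ge0.
\]
A \emph{$t$-packing} of $L$ is a set of contact pairs in which any two distinct members satisfy $g(a,b)+g(b,a)\ge t$. Let $\pack(L,t)$ be the largest size of a $t$-packing. For two such members and any $\alpha_a,\alpha_b>0$,
\begin{equation}\label{eq:rescale}
 \inner{x_a-x_b}{\alpha_au_a-\alpha_bu_b}=\alpha_ag(b,a)+\alpha_bg(a,b)\ge t\min(\alpha_a,\alpha_b).
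\end{equation}
We use this to give the normals a common coordinate, which can then be dropped.

\begin{lemma}\label{lem:contact}
For every convex body $L\subseteq\RE^d$, $t>0$, and $0<\eta\le1$,
\[
 \pack(L,t)\le d^{O(1)}e^{c_1\eta n}\,\delta_n\left(\frac{2\Delta_D(L\oplus t\eta^{-10}D)}{t}\right)^{n/2}.
\]
\end{lemma}

\begin{proof}
Both sides are invariant under translating $L$ and under applying the same invertible linear map to $L$ and $D$. By John's theorem we may assume that
\begin{equation}\label{eq:john}
 z+B_2^d\subseteq D^\circ\subseteq z+dB_2^d\quad\text{for some }z.
\end{equation}
Then $r=\vrad(D^\circ)$ lies in $[1,d]$, and $D^\circ\subseteq2dB_2^d$ because $0\in D^\circ$. Put $L'=L\oplus t\eta^{-10}D$ and $R=\vrad(L')$. After a rotation and a translation of $L$, we have $E\subseteq L'\subseteq dE$, where $E$ is an origin-centered ellipsoid with semi-axes $\ell_1,\dots,\ell_d$ along the coordinate vectors $e_1,\dots,e_d$. Let
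\[
 N=\beta^4e^{c_1\eta n}\delta_n(4Rr/t)^{n/2}\qquad\text{and}\qquad\tau_0=R/(50d^2).
\]
We will show that a finite $t$-packing has $O(d^5N)$ members.

First consider a $t$-packing whose normals all satisfy $\tau<\inner{u}{v}\le(1+1/n)\tau$, for some $\tau>0$ and $v=\pm e_j$. Multiply each normal $u$ by $\tau/\inner{u}{v}\in[n/d,1)$. The new vectors lie in $D^\circ$ and have the same $j$th coordinate. By~\eqref{eq:rescale}, projection onto $v^\perp$ gives a $(tn/d)$-monotone family in $A\times G$, where $A=L|v^\perp$ and $G=D^\circ|v^\perp$. The polar of $G$ within $v^\perp$ is $D\cap v^\perp$, so $A\oplus t\eta^{-10}G^\circ\subseteq L'|v^\perp$. Lemma~\ref{lem:vol}$(ii)$ gives
\[
 \vrad(L'|v^\perp)^n\le(dR/\ell_j)R^n\qquad\text{and}\qquad\vrad(G)^n\le d^2r^n.
\]
Since $(d/n)^{n/2}\le2$, Lemma~\ref{lem:flat} bounds the size of this packing by
\begin{equation}\label{eq:class}
 2N\sqrt{d^3R/\ell_j}.
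\end{equation}
The longest semi-axis is at least $R/d$. Applying~\eqref{eq:class} to that axis and a single contact pair shows that $1\le2d^2N$.

Now take any finite $t$-packing. Call a member $(x,u)$ \emph{large} if $\ell_j|u_j|>\tau_0$ for some $j$, and \emph{small} otherwise. Fix $j$ and the sign of $u_j$. The corresponding large members have $|u_j|\in(\tau_0/\ell_j,2d]$. There are none unless $q=2d\ell_j/\tau_0$ exceeds $1$. In that case they split into at most $1+d\ln q$ packings of the kind just considered. As $R/\ell_j=100d^3/q$, their number is at most
\[
 (1+d\ln q)\cdot20d^3N/\sqrt q=O(d^4N).
\]
Hence there are $O(d^5N)$ large members.

For the small members, change coordinates to $\tilde x_j=x_j/\ell_j$ and $\tilde u_j=\ell_ju_j$. This preserves inner products between points and normals, and $\|\tilde x\|\le d$. Form $2d$ groups according to the index $j$ and the sign of a coordinate of $\tilde u$ of largest absolute value. Within a group, multiply $\tilde u$ by $\tau_0/|\tilde u_j|\ge1$. The resulting vectors have norm at most $d\tau_0$ and a common $j$th coordinate. Dropping that coordinate leaves a $t$-monotone family, by~\eqref{eq:rescale}. Its uniform distribution has covariance $T\le2d^2\tau_0=R/25$. If the group has at least two members, then $T\ge t/4$, and Lemma~\ref{lem:cov} bounds its size by
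\[
 \beta\delta_n\big(10\sqrt{T/t}\big)^n\le\beta\delta_n(4R/t)^{n/2}\le N.
\]
Otherwise its size is at most $1\le2d^2N$. Hence there are $O(d^3N)$ small members.
\end{proof}

The next lemma turns a packing bound into a fractional cover. It is a compact version of the fact that the fractional domination number of a digraph is at most twice its independence number~\cite{HLNT18}. It is essential for our constant that the packing parameter is $2\rho$ rather than $\rho$.

\begin{lemma}\label{lem:frac}
Let $m=\pack(L,2\rho)$. There is a probability measure $\nu$ on $\Gamma(L)$ such that $\nu\{b:g(a,b)\le\rho\}\ge1/(2m)$ for every $a\in\Gamma(L)$. The same holds, for another measure, with $g(b,a)$ in place of $g(a,b)$.
\end{lemma}

\begin{proof}
Let $X\subseteq\Gamma(L)$ be finite. Join distinct $a,b\in X$ when $g(a,b)+g(b,a)<2\rho$. This graph has independence number at most $m$. Draw $a$ and $b$ independently from any distribution on $X$. By the Motzkin--Straus theorem~\cite{MoS65}, they are equal or adjacent with probability at least $1/m$. In that event $g(a,b)\le\rho$ or $g(b,a)\le\rho$. By symmetry, $\Pr[g(a,b)\le\rho]\ge1/(2m)$, and some fixed $b$ achieves this bound.

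The minimax theorem now gives a measure $\nu$ that satisfies the required inequality for all $a\in X$. Each set $\{b:g(a,b)\le\rho\}$ is closed, so each inequality defines a weakly closed set of probability measures on $\Gamma(L)$. These sets have the finite intersection property, and compactness gives a common member. The transposed statement has the same proof.
\end{proof}

To round the cover without losing a factor of $\log(1/\eps)$, we use the sampling argument for linear programs of Clarkson~\cite{Cla95} and G\"artner and Welzl~\cite{GaW01}.

\begin{lemma}\label{lem:round}
Let $K$ be a convex body and $P_0\supseteq K$ a polytope with at most $M$ facets. Let $H\supseteq K$ be a random closed halfspace such that $\Pr[y\notin H]\ge\alpha>0$ for every $y\notin P_0$. Then for every integer $k\ge0$ there is a polytope $P$ with $K\subseteq P\subseteq P_0$ that has at most $k\lceil2d/\alpha\rceil+2^{-k}M+2d$ facets.
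\end{lemma}

\begin{proof}
Fix a cube $Q\supseteq P_0$ and a facet inequality $\inner{v}{x}\le c$ of $P_0$. Order the points of $Q$ by the value of $\inner{v}{\cdot}$, breaking ties lexicographically. The \emph{optimum} of a family of halfspaces containing $K$ is the greatest point of $Q$ that lies in all of them. The points greater than the optimum form a convex set. By Helly's theorem, some subfamily of at most $d$ halfspaces already excludes this set, and hence has the same optimum. Consequently, at most $d$ members of a family exclude the optimum of the remaining members.

Let $m=\lceil2d/\alpha\rceil$. Draw independent copies $H_1,\dots,H_{m+1}$ of $H$, and let $y$ be the optimum of the first $m$. By symmetry, $\Pr[y\notin H_{m+1}]\le d/(m+1)$. If $\inner{v}{y}>c$, then $y\notin P_0$. Therefore
\[
 \alpha\Pr[\inner{v}{y}>c]\le d/(m+1)\le\alpha/2.
\]
So, with probability at least $1/2$, a batch of $m$ halfspaces together with $Q$ implies the facet inequality.

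Draw $k$ independent batches. The expected number of facet inequalities of $P_0$ that are not implied is at most $2^{-k}M$. Fix an outcome with at most this many, and let $P$ be defined by $Q$, the batches, and these inequalities.
\end{proof}

\section{Uniform Upper Bounds}\label{s:upper}

We now prove Theorem~\ref{thm:gauge}, and with it Theorem~\ref{thm:main}. Translate $K$ so that the origin is in its interior. Write $K_r=K\oplus rD$, and note that $h_{K_r}(u)=h_K(u)+r$ whenever $h_D(u)=1$. By Lemma~\ref{lem:contact}, there is a number
\[
 N_0=d^{O(1)}e^{c_1\eta n}\,\delta_n\left(\frac{\Delta_D(K\oplus3\eta^{-10}\eps D)}{\eps}\right)^{n/2}
\]
such that $\pack(K_r,t)\le(2\eps/t)^{n/2}N_0$ for all $0\le r\le\eps$ and $0<t\le2\eps$. In particular, $N_0\ge1$. Put $\gamma=\eps/d$ and $\rho=\eps-\gamma$. Then
\[
 \pack(K_r,2\rho)\le2N_0\qquad\text{and}\qquad\pack(K_r,\gamma)\le(2d)^{n/2}N_0.
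\]
We will apply Lemma~\ref{lem:round} with
\begin{equation}\label{eq:param}
 \alpha=\frac1{4N_0},\qquad M=(2d)^{n/2}N_0,\qquad k=\Big\lceil\frac n2\log_2(2d)\Big\rceil.
\end{equation}
Its bound is then $O(N_0d^2\log d)$, as part $(i)$ requires. Observe also that if $X$ is a maximal $\gamma$-packing of a body, then for each contact pair $a$ of that body there is $b\in X$ with both $g(a,b)<\gamma$ and $g(b,a)<\gamma$.

\paragraph{Facets.}
Let $X$ be a maximal $\gamma$-packing of $K_\eps$, and let
\[
 P_0=\{x:\inner{x}{u_b}\le h_K(u_b)+\rho\text{ for all }b\in X\}\supseteq K_\rho.
\]
Each $x\in\partial K_\eps$ satisfies $\inner{x}{u_b}>h_K(u_b)+\eps-\gamma$ for some $b\in X$. Thus $P_0$ misses $\partial K_\eps$, and $P_0\subseteq K_\eps$ by convexity.

Draw $b$ from the first measure of Lemma~\ref{lem:frac} for $L=K_\rho$, and let $H=\{x:\inner{x}{u_b}\le h_K(u_b)\}$. Any $y\notin P_0$ can be written as $\lambda x_a$, where $\lambda>1$ and $a\in\Gamma(K_\rho)$. With probability at least $\alpha$ we have $g(a,b)\le\rho$. This means that $\inner{x_a}{u_b}\ge h_K(u_b)>0$, and so $y\notin H$. Lemma~\ref{lem:round}, with the parameters~\eqref{eq:param}, gives the desired polytope.

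\paragraph{Vertices.}
Let $X$ be a maximal $\gamma$-packing of $K_\gamma$, and let $Q_0\subseteq K_\gamma$ be the convex hull of the points $x_b$ with $b\in X$. For each $u$ with $h_D(u)=1$, some $b\in X$ satisfies $\inner{x_b}{u}>h_K(u)$. Hence $K\subseteq Q_0$.

Draw $b$ from the second measure of Lemma~\ref{lem:frac} for $L=K_\eps$, and let $H=\{y:\inner{x_b}{y}\le1\}$. This halfspace contains $K_\eps^\circ$. If $y\notin Q_0^\circ$, then $h_{K_\gamma}(y)>1$. Applying the lemma to a contact pair with normal $y/h_D(y)$, we see that with probability at least $\alpha$,
\[
 \inner{x_b}{y}\ge h_{K_\eps}(y)-\rho h_D(y)=h_{K_\gamma}(y)>1.
\]
Lemma~\ref{lem:round} gives a polytope between $K_\eps^\circ$ and $Q_0^\circ$ with $O(N_0d^2\log d)$ facets. Its polar lies between $K$ and $K_\eps$ and has that many vertices. This proves part $(i)$.

\paragraph{Bodies of given width.}
Suppose that $\omega\eps D\subseteq K-K$, and choose $\eta=\omega^{-1/12}$. Then $3\eta^{-10}\eps D\subseteq3\eta^2(K-K)$. By Lemma~\ref{lem:vol}$(i)$,
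\[
 \Delta_D(K\oplus3\eta^{-10}\eps D)\le e^{2\sqrt3\,\eta}\Delta_D(K).
\]
Part $(ii)$ follows from part $(i)$ after increasing $C$. \qed

\section{Lower Bounds}\label{s:lower}

In this section we prove Theorem~\ref{thm:lower}. The examples come from contact pairs whose gaps are large in both directions.

\begin{lemma}\label{lem:obstruct}
Let $a_i=(x_i,u_i)$, $1\le i\le M$, be contact pairs of $L$ with $g(a_i,a_j)\ge(1+1/d)\rho$ for all $i\ne j$. Let $K_0$ be a convex body with $K_0\oplus\rho D\subseteq L$, and let $0<\eps<\rho$.
\begin{enumerate}
\item[$(i)$] Let $K$ be the convex hull of $K_0$ and the centroids of all $(d+1)$-element subsets of $\{x_1,\dots,x_M\}$. Then $h_K(u_j)\le h_L(u_j)-\rho$ for all $j$, and $N_D(K,\eps)\ge M/d$.
\item[$(ii)$] Let $K'$ be the convex hull of $K_0$ and $x_1,\dots,x_M$. Every polytope between $K'$ and $K'\oplus\eps D$ has at least $M/d$ vertices.
\end{enumerate}
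\end{lemma}

\begin{proof}
Put $f_j(x)=h_L(u_j)-\inner{x}{u_j}$. Then $f_j\ge\rho$ on $K_0$, $f_j(x_j)=0$, and $f_j(x_i)\ge(1+1/d)\rho$ for $i\ne j$.

For $(i)$, averaging shows that $f_j\ge\rho$ at each centroid, and hence on $K$. So $f_j>0$ on $K\oplus\eps D$, and each $x_j$ violates some facet inequality of any approximating polytope. If $d+1$ of the points violated the same inequality, their centroid would violate it too. This is impossible, since the centroid lies in $K$.

For $(ii)$, the average of any $d+1$ of the functions $f_j$ is at least $\rho$ on $K'$, and so it is positive on $K'\oplus\eps D$. Thus a vertex $y$ of the polytope satisfies $f_j(y)\le0$ for at most $d$ indices $j$. Every index needs such a vertex, because the polytope contains $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $(i)$, we build a piece of a paraboloid over a section of $D^\circ$. Assume the position~\eqref{eq:john}, and let $r=\vrad(D^\circ)\ge1$. By Lemma~\ref{lem:vol}$(ii)$, the slab $|u_d|\le1/(2d)$ holds at most half the volume of $D^\circ$. The coordinate $u_d$ ranges over an interval of length at most $2d$. After a reflection if necessary, there is therefore $\tau\ge1/(2d)$ for which
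\[
 G=\{p\in\RE^n:(p,-\tau)\in D^\circ\}\subseteq2dB_2^n
\]
has volume at least $\vol(D^\circ)/(4d)$. Put $v=\vrad(G)^n$. By~\eqref{eq:kappa}, $1\le r^n\le r^d\le2d^2v$. Define
\[
 L=\{(p,y):p\in G,\ \|p\|^2/(2\tau)\le y\le5d^3\},
\]
and note that $\|p\|^2/(2\tau)\le4d^3$ on $G$. By~\eqref{eq:kappa}, $\vrad(L)^d\le\frac52d^4v$. The right side is at least $1$, so it also bounds $\vrad(L)^n$. Consequently,
\begin{equation}\label{eq:L}
 \Delta_D(L)^{n/2}\le\sqrt5\,d^3\,2^{n/2}v.
\end{equation}

Each $p\in G$ gives a contact pair of $L$, with point $(p,\|p\|^2/(2\tau))$ and normal $(p,-\tau)/h_D(p,-\tau)$. Since $h_D(p,-\tau)\le1$, both gaps between the pairs of $p$ and $p'$ are at least $\|p-p'\|^2/2$. Lemma~\ref{lem:packing}$(i)$, with separation $\sqrt{2(1+1/d)\rho}$, supplies
\[
 M\ge\tfrac12\delta_n(2/\rho)^{n/2}v
\]
pairs as in Lemma~\ref{lem:obstruct}. Fix a ball $K_0$ in the interior of $L$. Take $\rho$ so small that $K_0\oplus\rho D\subseteq L$ and $\omega\rho D\subseteq K_0-K_0$. The bodies $K$ and $K'$ of Lemma~\ref{lem:obstruct} lie between $K_0$ and $L$. Letting $\eps$ increase to $\rho$ and using~\eqref{eq:L}, we obtain the lower bound $\delta_n/(2\sqrt5\,d^4)\ge\delta_n/(5d^4)$, for facets and for vertices.

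For $(ii)$, let $L=D=B_2^d$, $\rho=2/(\omega+2)$, and $K_0=(1-\rho)B_2^d$. The width of $K_0$ is $\omega\rho$. Take a $\sqrt{2(1+1/d)\rho}$-separated set of size $M\ge\frac12\delta_n(2/\rho)^{n/2}$ in $B_2^n$, and lift it vertically to points $u_i$ of the upper unit hemisphere. The contact pairs $(u_i,u_i)$ have gaps $\|u_i-u_j\|^2/2\ge(1+1/d)\rho$. Let $K$ be the body of Lemma~\ref{lem:obstruct}$(i)$. Each centroid $m$ satisfies $\inner{m}{u_j}\le1-\rho$ for all $j$. Since $m$ is an average of some of the $u_j$, we get $\|m\|^2\le1-\rho$. Hence $\Delta_d(K)\le2\sqrt{1-\rho}$. Letting $\eps$ increase to $\rho$ gives
\[
 c(B_2^d,\omega)\ge\frac{\delta_n}{2d}(1-\rho)^{-n/4}=\frac{\delta_n}{2d}\Big(1+\frac2\omega\Big)^{n/4}.
\]

For $(iii)$, let $K$ be the regular $d$-simplex spanned by the coordinate vectors of $\RE^{d+1}$. Its width along a unit vector $u$ with coordinate sum zero is $\max u_i-\min u_i$. The coordinates of $u$ have variance $1/(d+1)$, so this width is at least $\eps=2/\sqrt{d+1}$. The volume of $K$ is $\sqrt{d+1}/d!$, and Stirling's formula gives $\Delta_d(K)/\eps\to\sqrt{e/(2\pi)}$. The claim follows because an approximation has at least one facet.
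\end{proof}

\section*{Conclusions}

We have located the best constant in the volume-sensitive bound of Arya and Mount. It is $2^{\Theta(d)}$ under their width hypothesis. For bodies that are wider by a polynomial factor, it is within a polynomial factor of $\delta_{d-1}$ in every norm. Finding its exponential rate is therefore equivalent to finding that of the sphere packing density.

Two gaps remain. We have not determined the polynomial factor, and we have made no attempt to minimize its degree. Also, in the Euclidean case, the effect of the width lies between $e^{\Omega(d/\omega)}$ and $e^{O(d/\omega^{1/12})}$, up to polynomial factors, and we do not know the correct power of $\omega$. Finally, the measure in Lemma~\ref{lem:frac} comes from a minimax argument. An explicit measure with the same guarantee could lead to an efficient construction.

\begin{thebibliography}{99}

\bibitem{AFM12} S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Optimal area-sensitive bounds for polytope approximation. In \emph{Proc.\ 28th Annu.\ Sympos.\ Comput.\ Geom.}, pages 363--372, 2012. Full version: arXiv:2306.15648.

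\bibitem{AFM24} S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Economical convex coverings and applications. \emph{SIAM J.\ Comput.}, 53:1002--1038, 2024.

\bibitem{ArM23} S.~Arya and D.~M. Mount. Optimal volume-sensitive bounds for polytope approximation. arXiv:2303.09586, 2023.

\bibitem{BWO} Y.~Bai, X.~Wu, and A.~\"Ozg\"ur. Information constrained optimal transport: From Talagrand, to Marton, to Cover. arXiv:2008.10249, 2020.

\bibitem{Bar14} A.~Barvinok. Thrifty approximations of convex bodies by polytopes. arXiv:1206.3993, 2012.

\bibitem{Bon18} G.~Bonnet. Polytopal approximation of elongated convex bodies. \emph{Adv.\ Geom.}, 18:105--114, 2018.

\bibitem{BoW03} K.~B\"or\"oczky Jr.\ and G.~Wintsche. Covering the sphere by equal spherical balls. In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}. Springer, 2003.

\bibitem{BrI76} E.~M. Bronshteyn and L.~D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math.\ J.}, 16:852--853, 1976.

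\bibitem{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J.\ ACM}, 42:488--499, 1995.

\bibitem{DCT91} A.~Dembo, T.~M. Cover, and J.~A. Thomas. Information theoretic inequalities. \emph{IEEE Trans.\ Inform.\ Theory}, 37:1501--1518, 1991.

\bibitem{Dud74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J.\ Approx.\ Theory}, 10:227--236, 1974.

\bibitem{Eld20} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab.\ Theory Related Fields}, 176:737--755, 2020.

\bibitem{GaW01} B.~G\"artner and E.~Welzl. A simple sampling lemma: Analysis and applications in geometric optimization. \emph{Discrete Comput.\ Geom.}, 25:569--590, 2001.

\bibitem{Gru93} P.~M. Gruber. Aspects of approximation of convex bodies. In \emph{Handbook of Convex Geometry}, pages 319--345. North-Holland, 1993.

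\bibitem{HLNT18} A.~Harutyunyan, T.-N. Le, A.~Newman, and S.~Thomass\'e. Domination and fractional domination in digraphs. \emph{Electron.\ J.\ Combin.}, 25(3), 2018.

\bibitem{KaL78} G.~A. Kabatiansky and V.~I. Levenshtein. Bounds for packings on a sphere and in space. \emph{Problems Inform.\ Transmission}, 14:1--17, 1978.

\bibitem{Kla25} B.~Klartag. Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid. arXiv:2504.05042, 2025.

\bibitem{MoS65} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad.\ J.\ Math.}, 17:533--540, 1965.

\bibitem{NNR20} M.~Nasz\'odi, F.~Nazarov, and D.~Ryabogin. Fine approximation of convex bodies by polytopes. \emph{Amer.\ J.\ Math.}, 142:809--820, 2020.

\bibitem{Pis89} G.~Pisier. \emph{The Volume of Convex Bodies and Banach Space Geometry}. Cambridge Univ.\ Press, 1989.

\bibitem{RSW01} S.~Reisner, C.~Sch\"utt, and E.~Werner. Dropping a vertex or a facet from a convex polytope. \emph{Forum Math.}, 13:359--378, 2001.

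\bibitem{Rog64} C.~A. Rogers. \emph{Packing and Covering}. Cambridge Univ.\ Press, 1964.

\bibitem{Sta59} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform.\ Control}, 2:101--112, 1959.

\bibitem{Zub26} N.~Zubrilina. Beyond Cohn--Elkies. arXiv:2612.31342, 2026.

\end{thebibliography}

\end{document}
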